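\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Equilibria and clusters of multilevel branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study populations in which individuals perform a symmetric random walk on a countable Abelian group, while critical branching acts on $k$ nested levels. If $\int^\infty t^{k-1}p_t(0)\,dt<\infty$, we prove that every equilibrium is a mixture of a one-parameter family $(\nu_\theta)$. No assumption is made on moments, spatial homogeneity or family sizes. We also find the exact domain of attraction of $\nu_\theta$ among ergodic laws of density $\theta$. For simple random walk on $\Z^d$ with $d\le 2k$, the empty state is the only equilibrium. In the critical dimension $2k$, on the lattice and on the hierarchical group of fixed order, the densities in nested blocks converge to Feller's branching diffusion, and we obtain the sharp asymptotics of the probability that a site is occupied. For two levels on $\Z^4$ it is $2\pi^2\theta/\log t$. The main tool is a two-sided estimate of Laplace functionals which is uniform in the initial population.
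\end{abstract}

\noindent{\bf Mathematics Subject Classifications:} Primary 60J80; Secondary 60K35, 60J60.

\medskip
\noindent{\bf Key words:} Multilevel branching, invariant measures, strong transience, critical dimension, diffusive clustering.

\tableofcontents

\section{Introduction}

A critical spatial branching system has an equilibrium when migration disperses the local fluctuations faster than reproduction creates them. In the multilevel systems of Dawson and Hochberg \cite{DH}, whole groups of individuals also die and are copied. With two levels this moves the critical dimension from $2$ to $4$. For the two-level superprocess, Wu \cite{Wu} proved local extinction in dimensions $d\le4$, and Gorostiza, Hochberg and Wakolbinger \cite{GHW} proved persistence for $d>4$. Dawson, Gorostiza and Wakolbinger \cite{DGW2} studied two-level equilibria on the hierarchical group $\Omega_N$. They showed that, as $N\to\infty$, the densities in nested blocks converge to a Markov chain built from subordinators. They interpret this limit as a model for dimensions close to four.

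These works concern particular initial states, and they leave two basic questions. The first is to find \emph{all} equilibria. A multilevel state has much more structure than its density, since it also records how the individuals are grouped. Greven and Hochberg \cite{GH} showed that this structure can change the long-time behavior. The second question is what happens \emph{in} dimension four, without a mean-field limit.

We address both questions for any number $k$ of levels. Above the critical dimension we classify the equilibria for every symmetric random walk on every countable Abelian group. The density turns out to be the only parameter. We also give a necessary and sufficient condition on the initial group sizes for convergence to the equilibrium of the same density. On $\Z^d$ we complete the classification in all dimensions, by showing that there is no nontrivial equilibrium for $d\le2k$, not even one with infinite mean. For $d=2k$ we describe the clusters that form instead.

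The closest earlier results are for one level. Bramson, Cox and Greven \cite{BCG1,BCG2} classified the invariant measures of critical branching Brownian motion and of super-Brownian motion. Rapenne \cite{R} treated stable and finite-range motions in high dimensions. Clustering in dimension two was described by Fleischman \cite{F} and Klenke \cite{K}; see \cite{DG} for the hierarchical setting and \cite{CG} for the voter model. To our knowledge the theorems below are new for every $k\ge2$, apart from the construction of $\nu_\theta$. We also know of no earlier classification for general walks when $k=1$.

From \cite{BCG1,BCG2} we take the idea that stationarity itself should bound the spatial growth of the population. Their bounds come from a semilinear heat equation on $\mathbb R^d$. For $k\ge2$ the corresponding equation lives on a space of populations. We replace it by an explicit quantity, the \emph{effective mass}, obtained by truncating the mass of each group at a threshold that depends on its level. Up to constants, the effective mass bounds log-Laplace functionals from both sides, for every initial population. Our use of the Choquet--Deny theorem follows Liggett's treatment of independent particles \cite{L}.

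\section{Overview}

\subsection{Multilevel branching systems}

Let $G$ be a countably infinite Abelian group. The migration is an irreducible, symmetric, continuous-time random walk on $G$ with finite total jump rate. We write $p_t(x)$ for its transition probabilities from $0$, and $P_t$ for its semigroup. By symmetry, $p_t(x)\le p_t(0)$, and $p_t(0)$ is nonincreasing.

Fix $k\ge1$. A \emph{population} $\omega$ is a countable set of individuals $i$, with positions $x_i\in G$, together with partitions into \emph{units} of levels $1,\dots,k$. Each partition refines the next. The units of level $1$ are the individuals, and those of level $k$ are called \emph{families}. We write $X(x)$ for the number of individuals at $x$, and put
\[
\la X,f\ra=\sum_xX(x)f(x),\qquad \la F,f\ra=\sum_{i\in F}f(x_i)\quad\text{for a unit }F.
\]

The system $(\Psi_t)$ evolves as follows. Individuals migrate independently. Each unit, at rate $1$, is either removed or replaced by two copies of itself, with probability $1/2$ each. The two copies of a unit of level $j<k$ stay in the same unit of level $j+1$. Empty units are discarded. For $k=2$ this is the dynamics of \cite{DGW2}. We write $X_t$ for the counting measure of $\Psi_t$. The symbols $\E_\omega$ and $\E_x$ refer to a start from $\omega$ and from one individual at $x$.

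We shall often use three properties.
\begin{itemize}
\item The descendants of a subpopulation form the system started from that subpopulation. Copies made at any level count as descendants. This consistency also defines the system for infinite populations.
\item Different families evolve independently.
\item The copies of a family form a critical binary branching process. Hence a family has descendants at time $t$ with probability at most $2/(2+t)$.
\end{itemize}

Let $\mathcal S$ be the space of locally finite populations, up to relabelling. It is Polish for the topology generated by the restrictions to finite subsets of $G$. An \emph{equilibrium} is a probability measure on $\mathcal S$ which is invariant under the dynamics. The \emph{Poisson start of density $\theta$} has independent Poisson$(\theta)$ numbers of individuals at the sites, each individual forming its own family.

The size of the fluctuations is measured by
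\begin{equation}\label{S}
S(t)=\sum_x\E_x[X_t(0)^2]=1+\int_0^tr(u)\,p_{2u}(0)\,du .
\end{equation}
Here $r$ is a polynomial with positive coefficients and leading term $u^{k-1}/(k-1)!$; see Lemma \ref{mom}.

\subsection{Equilibria above the critical dimension}

\begin{definition}
The migration is \emph{$k$-transient} if $\int_0^\infty t^{k-1}p_t(0)\,dt<\infty$, that is, if $S(\infty)<\infty$.
\end{definition}

For $k=1$ this is transience, and for $k=2$ it is strong transience. The higher conditions appear in \cite{DGW1}. Simple random walk on $\Z^d$ is $k$-transient if and only if $d>2k$.

\begin{theorem}[Classification]\label{class}
Let the migration be $k$-transient.

(a) For each $\theta\ge0$, the system with Poisson start of density $\theta$ converges in law to an equilibrium $\nu_\theta$ with mean $\theta$ per site.

(b) Every equilibrium equals $\int\nu_\theta\,\mu(d\theta)$ for a unique probability measure $\mu$ on $[0,\infty)$.
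\end{theorem}

Part (a) is a standard second moment argument, which we include for completeness. Part (b) shows that every equilibrium is translation invariant and that the extremal ones have finite variance. It applies in particular to all the strongly transient hierarchical walks of \cite{DGW2}.

\begin{theorem}[Domain of attraction]\label{dom}
Let the migration be $k$-transient. Let $\Psi_0$ be translation invariant and ergodic, with mean $\theta<\infty$ per site. Then $\Psi_t$ converges in law to $\nu_\theta$ if and only if, for every level $j\le k$ and every $\varepsilon>0$,
\begin{equation}\label{light}
\sum_{F}\la F,p_t\ra\,\mathbf 1\{\la F,p_t\ra>\varepsilon\, t^{j-k-1}\}\longrightarrow0
\quad\text{in probability as }t\to\infty .
\end{equation}
The sum runs over the units of level $j$ of $\Psi_0$.
\end{theorem}

For $j=1$ the condition always holds, because $t^kp_t(0)\to0$. For two levels the theorem therefore says that, apart from a negligible part of the mass, each family must have smoothed density $o(1/t)$.

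\subsection{The critical dimension and below}

Here we consider two migrations.
\begin{itemize}
\item[(A)] Simple random walk on $\Z^d$ with jump rate $1$.
\item[(B)] The walk on $\Omega_N=\bigoplus_{1}^\infty\Z/N\Z$, with $N\ge2$ fixed, which at rate $N^{-(\ell-1)/k}$ jumps to a uniformly chosen site at hierarchical distance $\ell\ge1$. For this walk we put $d=2k$.
\end{itemize}
For $k=2$, walk (B) is the $(2,(c_\ell),N)$-random walk of \cite{DGW2} with $c_\ell\equiv1$. The proofs use only the following heat kernel properties, which are checked in the Appendix.
\begin{itemize}
\item[(R1)] $p_t(0)\asymp(1+t)^{-d/2}$.
\item[(R2)] $\sum_yp_s(y)\,\|p_t(\cdot-y)-p_t\|_1\le C\sqrt{(1+s)/t}$ for all $s\ge0$, $t>0$.
\item[(R3)] There are $\rho<1$ and $c>0$ such that, for all large $t$ and all $x$, either $p_{3t}(x)\ge c\,p_t(0)$ or $p_{2t}(x)\le\rho\,p_{3t}(x)$. If $d<2k$, one can take $\rho<2^{-k}$.
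\end{itemize}

\begin{theorem}[Absence of equilibria]\label{none}
Let the migration be (A) with $d\le2k$, or (B). There is a constant $C$ such that, for every initial law, every $T=2^n$ with $n\ge0$, and every $t\ge3T$,
\begin{equation}\label{extexp}
\Prob(X_t(0)>0)\le C\,\E\Big[1\wedge\frac{X_{t+T}(0)}{S(T)}\Big].
\end{equation}
Consequently, if $X_t(0)$ is tight as $t\to\infty$, then $\Prob(X_t(0)>0)\to0$. The empty population is the only equilibrium.
\end{theorem}

\begin{corollary}
For simple random walk on $\Z^d$, the equilibria of the $k$-level system are the mixtures of the $\nu_\theta$ if $d>2k$. If $d\le2k$, only the empty population is an equilibrium.
\end{corollary}

In the critical dimension $d=2k$ we have $S(t)\asymp\log t$. Let $Z$ be Feller's branching diffusion, $dZ=\sqrt Z\,dW$, with $Z_0=\theta$.

\begin{theorem}[Cluster formation]\label{clus}
Let the migration be (A) with $d=2k$, or (B), and let $\theta>0$.

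(a) Take the Poisson start of density $\theta S(t)$. Let $0\le\alpha_1<\dots<\alpha_n\le1$. Let $s_i=s_i(t)\in[0,t]$ satisfy $S(s_i)/S(t)\to1-\alpha_i$. Let $\varphi_i=\varphi_i(t)$ be probability vectors on $G$ with $\varphi_i\le Kp_{s_i}$ for a fixed $K$. Then
\[
\big(\la X_t,\varphi_i\ra/S(t)\big)_{i\le n}\Longrightarrow(Z_{\alpha_i})_{i\le n}\qquad\text{as }t\to\infty .
\]

(b) Take the Poisson start of density $\theta$. Then
\[
\Prob(X_t(0)>0)\sim\frac{2\theta}{S(t)} .
\]
Given $X_t(0)>0$, the law of $2X_t(0)/S(t)$ converges to the exponential law with mean $1$.
\end{theorem}

\begin{remark}\rm
On $\Z^{2k}$ one can take for $\varphi_i$ the uniform distribution on the box of radius $\lfloor t^{(1-\alpha_i)/2}\rfloor$ around $0$. On $\Omega_N$ one can use the ball of radius $\lfloor k\log_Ns_i\rfloor$, for $s_i\ge1$. Thus (a) is the counterpart, in dimension exactly four, of the chain of block averages in \cite{DGW2}. For two levels on $\Z^4$ we have $p_{2u}(0)\sim(\pi u)^{-2}$. Hence $S(t)\sim\pi^{-2}\log t$, and the probability in (b) is asymptotic to $2\pi^2\theta/\log t$.
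\end{remark}

\begin{remark}\rm
Theorems \ref{class} and \ref{dom} need no regularity of the walk, whereas Theorem \ref{none} does. We do not know whether every symmetric walk that is not $k$-transient has only the empty equilibrium.
\end{remark}

Section \ref{s3} contains the estimates valid for all walks. Theorems \ref{class} and \ref{dom} are proved in Section \ref{s4}, Theorem \ref{clus} in Section \ref{s5}, and Theorem \ref{none} in Section \ref{s6}. Unless stated otherwise, the constants $c$ and $C$ depend only on $k$ and the walk.

\section{The effective mass of a population}\label{s3}

\subsection{Moments}

The genealogy does not depend on the positions. Given the genealogy, the positions form a random walk indexed by the lines of descent of the individuals, and different trees move independently. We write $X^i_t$ for the counting measure of the descendants of $i$. By criticality, $\E\la X_t^i,f\ra=P_tf(x_i)$.

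Two distinct individuals are \emph{$j$-related} if the smallest unit containing both has level $j$. They are $(k+1)$-related if they lie in different families. Start from a $j$-related pair $i,i'$. Let $A_{jl}(t)$ be the expected number of $l$-related pairs at time $t$ formed by a descendant of $i$ and a descendant of $i'$.

An event at a unit containing only one of $i,i'$ does not change this mean. An event at their common unit of level $m\ge j$ either removes the pair, or produces two $j$-related and two $(m+1)$-related pairs. Therefore
\[
A_{jl}'=\sum_{m=j}^kA_{m+1,l},\qquad A_{jl}(0)=\delta_{jl}.
\]
So $A_{jl}=0$ for $l<j$. For $l\ge j$ it is a polynomial with nonnegative coefficients and leading term $t^{l-j}/(l-j)!$. Put
\[
c_j=\sum_lA_{jl},\qquad r=\sum_{j=2}^{k+1}c_j .
\]
Then $1\le c_j(t)\le C(1+t)^{k+1-j}$.

\begin{lemma}\label{mom}
Let $f\ge0$.

(a) If $i,i'$ are $j$-related, then $\E\la X^i_t,f\ra\la X_t^{i'},f\ra=c_j(t)P_tf(x_i)P_tf(x_{i'})$.

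(b) We have
\[
\E_x\la X_t,f\ra^2=P_t(f^2)(x)+\int_0^tr(u)\,P_{t-u}\big((P_uf)^2\big)(x)\,du .
\]
The part of the integral with $u>s$ is the contribution of the pairs with distinct ancestors at time $t-s$. If these ancestors are also required to lie in one family, then $r(u)$ is replaced by a function $r_s(u)\le C(1+s)(1+u)^{k-2}$.

(c) We have
\[
\sum_x\E_x\la X_t,f\ra^3\le C\|f\|_1\Big(\|f\|_\infty+\int_0^t(1+u)^{k-1}\|P_uf\|_\infty\,du\Big)^2 .
\]
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $c_j$.

For (b), a duplication at level $m$ occurs at rate $1/2$. It turns one individual into two ordered $(m+1)$-related pairs. Hence $r(u)\,du$ is the expected number of ordered pairs whose lines split at time $t-u$. For the last assertion,
\[
r_s(u)=\sum_j\sum_{l\le k}A_{jl}(u-s)\,c_l(s),
\]
and each term is at most $C(1+u)^{l-2}(1+s)^{k+1-l}\le C(1+u)^{k-2}(1+s)$.

For (c), consider three distinct individuals which occupy $n_m$ units of level $m$, and put $D=\sum_{m=2}^k(3-n_m)$. An event at a unit containing several of them either removes them or distributes them over two copies. The two ways of keeping them together compensate the removal in the mean. Every other way decreases $D$. By induction on $D$, the expected product of their numbers of descendants at time $u$ is at most $C(1+u)^D$.

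Three distinct descendants of one ancestor have two splitting times $t-u_2<t-u_1$. Just before the second split, the two lines are $l$-related with expected multiplicity at most $C(1+u_2)^{l-2}$. The split occurs at a bounded rate. It produces boundedly many triples, each with $D\le(l-2)+2(k+1-l)$. The density of triples is therefore at most $C(1+u_1)^{k-1}(1+u_2)^{k-1}$. Their spatial weight, summed over $x$, is
\[
\big\la P_{u_2-u_1}\big((P_{u_1}f)^2\big),P_{u_2}f\big\ra\le\|f\|_1\|P_{u_1}f\|_\infty\|P_{u_2}f\|_\infty .
\]
Triples with repeated individuals are bounded in the same way, using the pair density $r$.
\end{proof}

Part (b) gives \eqref{S}. Since $r(2u)\le2^{k-1}r(u)$ and $p_u^2\le p_u(0)p_u$, it also gives
\begin{equation}\label{doub}
S(2t)\le2^kS(t),\qquad \E_x[X_t(0)^2]\le2^kS(t)\,p_t(x).
\end{equation}
For the Poisson start of density $\theta$ and summable $f$ of any sign,
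\begin{equation}\label{var}
\operatorname{Var}\la X_t,f\ra=\theta\Big(\|f\|_2^2+\int_0^tr(u)\|P_uf\|_2^2\,du\Big).
\end{equation}

\subsection{Two-sided bounds on Laplace functionals}

\begin{definition}
Let $T>0$ and $f\ge0$. The \emph{effective mass} of an individual is $U_T(i;f)=T^{-k}\wedge f(x_i)$. For a unit $F$ of level $j\in\{2,\dots,k\}$ it is
\[
U_T(F;f)=T^{j-k-1}\wedge\sum_{F'}U_T(F';f),
\]
where $F'$ runs over the units of level $j-1$ in $F$. The effective mass $U_T(\omega;f)$ of a population is the sum over its families.
\end{definition}

Doubling $T$ changes each threshold by a bounded factor, so
\begin{equation}\label{Udoub}
U_{2T}\le U_T\le2^kU_{2T}.
\end{equation}

\begin{proposition}\label{sand}
The following hold for every population $\omega$.

(a) For $T>0$ and $f\ge0$,
\[
1-\E_\omega e^{-\la X_T,f\ra}\le C\,U_T(\omega;P_Tf).
\]
For $T\ge1$ the same bound holds for $-\log\E_\omega e^{-\la X_T,f\ra}$.

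(b) For $T\ge1$ and $0<\lambda\le1/S(T)$,
\[
-\log\E_\omega e^{-\lambda X_T(0)}\ge c\,U_T(\omega;\lambda p_T).
\]
\end{proposition}

\begin{proof}
(a) It suffices to prove the first bound for a single family $F$. Indeed, families are independent. Moreover, for $T\ge1$ the quantity $z=1-\E_Fe^{-\la X_T,f\ra}$ is at most $2/3$, so that $-\log(1-z)\le3z$.

We use induction on $k$, and indicate the number of levels by a superscript. For $k=1$ we have $z\le(2/T)\wedge P_Tf(x)$. Let $k\ge2$. Condition at time $T/2$, and sum over the families $H$ present at that time:
\[
z\le\E_F\sum_H\Big(\frac4T\wedge\la H,P_{T/2}f\ra\Big).
\]
The branching at level $k$ has mean one and does not depend on the contents of the families. So the right side is an expectation for one copy of $F$ with no events at level $k$. This copy evolves as the $(k-1)$-level system. Use $(4/T)\wedge y\le(8/T)(1-e^{-Ty})$, the induction hypothesis and \eqref{Udoub}:
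\[
z\le\frac8T\Big(1-\E_F^{(k-1)}e^{-\la X_{T/2},\,TP_{T/2}f\ra}\Big)
\le\frac CT\Big(1\wedge U_T^{(k-1)}(F;TP_Tf)\Big).
\]
By the definition of the thresholds, the last expression equals $C\,U_T^{(k)}(F;P_Tf)$.

(b) By independence and monotone convergence we may take a single finite family $F$. Put $U=U_T(F;\lambda p_T)$. Give individual $i$ the weight $U_T(i;\lambda p_T)$, and go up through the levels. Whenever the weights in a unit of level $j$ sum to more than $T^{j-k-1}$, scale them by a common factor so that the sum equals this value. The final weights $m_i$ satisfy $m_i\le\lambda p_T(x_i)$ and $\sum m_i=U$. Their sum over any unit of level $j$ is at most $T^{j-k-1}$.

Let
\[
W=\sum_i\frac{m_i}{p_T(x_i)}\,X_T^i(0)\le\lambda X_T(0).
\]
Then $\E W=U$. By \eqref{doub} and Lemma \ref{mom}(a),
\[
\E W^2\le2^k\lambda S(T)\,U+\sum_{j=2}^kc_j(T)\,T^{j-k-1}U\le C_1U,
\]
with $C_1\ge1$. Since $1-e^{-W}\ge W/C_1-W^2/(2C_1^2)$, we get $1-\E e^{-W}\ge U/(2C_1)$.
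\end{proof}

\subsection{Comparison of a site with a smoothed density}

Jensen's inequality bounds the occupation of a site in terms of the smoothed density at an earlier time. The next result goes in the opposite direction.

\begin{proposition}\label{key}
For every initial law, every $T\ge1$ and every $0<\lambda\le1/S(2T)$,
\[
1-\E e^{-\lambda\la X_T,p_T\ra}\le C\big(1-\E e^{-\lambda X_{2T}(0)}\big).
\]
\end{proposition}

\begin{proof}
Fix the initial population $\omega$. By Proposition \ref{sand} and \eqref{Udoub},
\[
-\log\E_\omega e^{-\lambda\la X_T,p_T\ra}\le C\,U_{2T}(\omega;\lambda p_{2T})\le-C'\log\E_\omega e^{-\lambda X_{2T}(0)},
\]
with $C'\ge1$. Now use $1-y^{C'}\le C'(1-y)$ for $y\in[0,1]$, and integrate over $\omega$.
\end{proof}

\section{Equilibria for $k$-transient migration}\label{s4}

In this section $S(\infty)<\infty$.

\subsection{Construction of $\nu_\theta$}

Let $B\subset G$ be finite. A \emph{test function on $B$} is a $[0,1]$-valued function $\Phi$ of a family. It depends only on the restriction of the family to $B$, and it vanishes when this restriction is empty. Put
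\[
L_\Phi(\omega)=\prod_{\text{families }F}(1-\Phi(F)).
\]
The restriction of $\omega\in\mathcal S$ to $B$ is a finite point measure on a countable set of family types. Hence the continuous functions $L_\Phi$ determine probability measures on $\mathcal S$. Define
\[
v^\Phi_t(x)=1-\E_xL_\Phi(\Psi_t)\le P_t\mathbf 1_B(x),\qquad a_t^\Phi=\sum_xv_t^\Phi(x).
\]

Suppose a population $\Psi$ is split into the descendants $\Psi^i$ of some ancestors $i$. Let $R$ be the number of ancestors with a descendant in $B$. Then
\begin{equation}\label{bonf}
\Big|1-L_\Phi(\Psi)-\sum_i\big(1-L_\Phi(\Psi^i)\big)\Big|\le R(R-1).
\end{equation}
Indeed, the left side vanishes if $R\le1$, and it is always at most $R$. Apply this to the ancestors at time $t-s$ and use Lemma \ref{mom}(b). This gives
\begin{equation}\label{cauchy}
\|v_t^\Phi-P_{t-s}v_s^\Phi\|_1\le|B|^2\big(S(\infty)-S(s)\big),\qquad s\le t.
\end{equation}
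In particular $a^\Phi=\lim_ta_t^\Phi$ exists.

\medskip
\begin{proof}[Proof of Theorem \ref{class}(a)]
For the Poisson start, $\E L_\Phi(\Psi_t)=\exp(-\theta a_t^\Phi)$. The laws of $\Psi_t$ are tight, because $\E X_t(x)=\theta$. So they converge to a law $\nu_\theta$ with
\begin{equation}\label{nu}
\int L_\Phi\,d\nu_\theta=e^{-\theta a^\Phi}.
\end{equation}
The variances are bounded by \eqref{var}, so $\nu_\theta$ has mean $\theta$.

Fix $s$ and put $g(\omega)=\E_\omega L_\Phi(\Psi_s)$. Replacing $\omega$ by its restriction to a finite set $B'$ changes $g$ by at most $\sum_{x\notin B'}X(x)P_s\mathbf 1_B(x)$. The mean of this error tends to $0$ as $B'\uparrow G$, uniformly over all laws with mean $\theta$ per site. Hence
\[
\int g\,d\nu_\theta=\lim_t\E L_\Phi(\Psi_{t+s})=\int L_\Phi\,d\nu_\theta,
\]
and $\nu_\theta$ is an equilibrium.
\end{proof}

By \eqref{var}, Fatou's lemma and dominated convergence,
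\begin{equation}\label{lln}
\la X,p_s\ra\longrightarrow\theta\quad\text{in }L^2(\nu_\theta)\text{ as }s\to\infty .
\end{equation}

\subsection{Heavy and light units}

Fix $B$, $\varepsilon>0$ and $t\ge2$. The \emph{mass} of a set $H$ of individuals is $m(H)=\la H,P_t\mathbf 1_B\ra$. A unit $H$ of level $j$ is \emph{heavy} if $m(H)>\varepsilon t^{j-k-1}$. Let $\omega'$ consist of the individuals of $\omega$ which lie in at least one heavy unit, and let $\omega''$ be the rest. Put
\[
m'=m(\omega'),\qquad m''=m(\omega''),\qquad m=m'+m''.
\]

\begin{lemma}\label{heavy}
Suppose $m<\infty$. For every $\lambda>0$ and every test function $\Phi$ on $B$,
\begin{align}
-\log\E_\omega\exp\big(-\lambda\la X_{t/2},P_{t/2}\mathbf 1_B\ra\big)&\le(1+4/t)\big(\lambda m''+Cm'/\varepsilon\big),\label{hA}\\
\big|-\log\E_\omega L_\Phi(\Psi_t)-\la X_0,v_t^\Phi\ra\big|&\le C\big(m'+(\varepsilon+1/t)\,m\big).\label{hB}
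\end{align}
\end{lemma}

\begin{proof}
For a family $F$ write $F'=F\cap\omega'$ and $F''=F\cap\omega''$.

Let $z_F=1-\E_F\exp(-\lambda\la X_{t/2},P_{t/2}\mathbf 1_B\ra)$. Use $1-e^{-a-b}\le(1-e^{-a})+b$, and apply Proposition \ref{sand}(a) to $F'$:
\[
z_F\le C\,U_{t/2}(F';\lambda P_t\mathbf 1_B)+\lambda m(F'').
\]
The set $F'$ is the disjoint union of the maximal heavy units in $F$. Such a unit $H$, of level $j$, has effective mass at most $(t/2)^{j-k-1}\le2^km(H)/\varepsilon$. Therefore $z_F\le Cm(F')/\varepsilon+\lambda m(F'')$. Also $z_F\le4/(4+t)$, so $-\log(1-z_F)\le(1+4/t)z_F$. Summing over $F$ proves \eqref{hA}.

Now let $y_F=1-\E_FL_\Phi(\Psi_t)$. Since $y_F\le m(F)\wedge\frac2{2+t}$, the quantity $-\log\E_\omega L_\Phi(\Psi_t)$ differs from $\sum_Fy_F$ by at most $2m/t$. Removing $F'$ from $F$ changes each of $y_F$ and $\la F,v_t^\Phi\ra$ by at most $m(F')$. The part of $F''$ in any unit of level $j$ has mass at most $\varepsilon t^{j-k-1}$. So \eqref{bonf} and Lemma \ref{mom}(a) give
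\[
|y_{F''}-\la F'',v_t^\Phi\ra|\le\sum_{j=2}^kc_j(t)\,\varepsilon t^{j-k-1}m(F'')\le C\varepsilon\,m(F'').
\]
Summing over $F$ proves \eqref{hB}.
\end{proof}

The bound \eqref{hA} shows that the contribution of heavy units does not grow with $\lambda$. They must therefore be negligible whenever no mass is lost.

\begin{proposition}\label{crit}
Let $t\to\infty$ along a sequence. Let $\omega_t$ be random populations on one probability space, with counting measures $X^{(t)}$ such that $\sup_{t,x}\E X^{(t)}(x)<\infty$. Suppose there is a random variable $\Theta$ such that
\[
P_{t-s}X^{(t)}(y)\to\Theta\quad\text{in }L^1,\qquad\text{for all }y\in G\text{ and all integers }s\ge0 .
\]
Fix $B$, and let $m'$ refer to $\omega_t$. All the limits below are in probability.

(a) Suppose that for every $\lambda>0$,
\[
\E_{\omega_t}\exp\big(-\lambda\la X_{t/2},P_{t/2}\mathbf 1_B\ra\big)\to e^{-\lambda|B|\Theta}.
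\]
Then $m'\to0$ for every $\varepsilon>0$.

(b) Suppose that $m'\to0$ for every $\varepsilon>0$. Then $\E_{\omega_t}L_\Phi(\Psi_t)\to e^{-\Theta a^\Phi}$ for every test function $\Phi$ on $B$.
\end{proposition}

\begin{proof}
We have $m\to|B|\Theta$.

(a) Let $o(1)$ denote terms tending to $0$ in probability. By \eqref{hA},
\[
\lambda|B|\Theta\le\lambda m''+Cm'/\varepsilon+o(1)=\lambda|B|\Theta-(\lambda-C/\varepsilon)\,m'+o(1).
\]
Choose $\lambda=1+C/\varepsilon$.

(b) For fixed $s$ the function $v_s^\Phi$ is summable, so $\la X^{(t)},P_{t-s}v_s^\Phi\ra\to\Theta a_s^\Phi$ in $L^1$. By \eqref{cauchy} it follows that $\la X^{(t)},v_t^\Phi\ra\to\Theta a^\Phi$ in $L^1$. Now apply \eqref{hB} and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proof of the classification}

We use the following theorem of Choquet and Deny \cite{CD,De}. Let $\sigma$ be a probability measure on a countable Abelian group whose support generates the group. Then every finite nonnegative solution of $h=\sigma*h$ is a mixture of solutions which are homomorphisms into the multiplicative group $(0,\infty)$.

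\medskip
\begin{proof}[Proof of Theorem \ref{class}(b)]
Let $\pi$ be an equilibrium, and let $(\Psi_n)_{n\in\Z}$ be the stationary Markov chain with marginal $\pi$. Put $\mathcal F_n=\sigma(\Psi_l:l\le n)$ and $\mathcal T=\bigcap_n\mathcal F_n$.

\emph{Step 1: the conditional mean is finite.} Apply Proposition \ref{key} at the site $x$. By stationarity, for $\lambda\le1/S(\infty)$,
\[
\sup_{n\ge1}\big(1-\E e^{-\lambda P_nX_0(x)}\big)\le C\big(1-\E e^{-\lambda X_0(x)}\big).
\]
The right side tends to $0$ as $\lambda\downarrow0$. Hence the variables $P_nX_0(x)$, $n\ge1$, are finite and tight. Fix $l\in\Z$. By stationarity the variables
\[
\E[X_l(x)\mid\mathcal F_{-n}]=P_{l+n}X_{-n}(x)
\]
are also tight as $n\to\infty$. So their lower limit is finite almost surely. Apply reverse martingale convergence to $X_l(x)\wedge K$, and let $K\to\infty$. This gives
\[
h(x,l):=\E[X_l(x)\mid\mathcal T]\le\liminf_nP_{l+n}X_{-n}(x)<\infty\quad\text{a.s.}
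\]

\emph{Step 2: the conditional mean is constant.} Almost surely $h(\cdot,l+1)=P_1h(\cdot,l)$ for all $l$. This is a convolution equation on $G\times\Z$, and $p_1$ is positive everywhere. By the Choquet--Deny theorem, $h$ is a mixture of functions $\chi(x)z_\chi^l$, where $\chi:G\to(0,\infty)$ is a homomorphism. By symmetry,
\[
z_\chi=\sum_yp_1(y)\,\frac{\chi(y)+\chi(y)^{-1}}2\ge1,
\]
with equality only for $\chi\equiv1$. Thus $l\mapsto h(0,l)$ is nondecreasing, and it is strictly increasing unless $h$ is constant. It is also a stationary sequence. Hence $h\equiv\Theta$ almost surely, for a finite $\mathcal T$-measurable variable $\Theta$.

\emph{Step 3: identification of the law.} Condition on $\{\Theta\le K\}$, where $K$ is so large that this event has positive probability. The event lies in $\mathcal T$, so the transition probabilities are unchanged. All means are now at most $K$. Take $\omega_t=\Psi_{-t}$ with $t$ even. Reverse martingale convergence gives
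\[
P_{t-s}X_{-t}(y)=\E[X_{-s}(y)\mid\mathcal F_{-t}]\to\Theta\quad\text{in }L^1 .
\]
In particular $\la X_{-t/2},P_{t/2}\mathbf 1_B\ra\to|B|\Theta$ in $L^1$. Since $\Theta$ is $\mathcal F_{-t}$-measurable, the hypothesis of Proposition \ref{crit}(a) holds. Parts (a) and (b) of that proposition yield
\[
\E[L_\Phi(\Psi_0)\mid\mathcal F_{-t}]\to e^{-\Theta a^\Phi}.
\]
Take expectations and let $K\to\infty$. By \eqref{nu}, $\pi=\int\nu_\theta\,\Prob(\Theta\in d\theta)$.

Finally, by \eqref{lln} the mixing measure is the limit law of $\la X,p_s\ra$ under $\pi$. So it is unique.
\end{proof}

\subsection{The domain of attraction}

\begin{proof}[Proof of Theorem \ref{dom}]
We have $P_tX_0(y)\to\theta$ in $L^1$. For square integrable fields this follows from the spectral theorem, irreducibility and ergodicity. The general case follows by truncation. So Proposition \ref{crit} applies with $\omega_t=\Psi_0$ and $\Theta=\theta$.

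Assume \eqref{light}. Let $H$ be heavy for $(B,\varepsilon)$, and choose $y\in B$ which maximizes $\la H,p_t(\cdot-y)\ra$. Then $H$ is heavy for $(\{y\},\varepsilon/|B|)$, and $m(H)\le|B|\la H,p_t(\cdot-y)\ra$. By translation invariance, $m'\to0$ in probability for every $B$ and $\varepsilon$. Proposition \ref{crit}(b) and tightness give $\Psi_t\Rightarrow\nu_\theta$.

Conversely, assume $\Psi_t\Rightarrow\nu_\theta$. No mean is lost in the limit, so for each $y$ the variables $X_t(y)$ converge in law together with their first moments. For fixed $s$ and $t\ge2s$, the conditional Jensen inequality gives
\[
\E|\la X_{t/2},p_{t/2}\ra-\theta|\le\E|\la X_{t-s},p_s\ra-\theta| .
\]
As $t\to\infty$ the right side tends to $\int|\la X,p_s\ra-\theta|\,d\nu_\theta$. By \eqref{lln} this is small for large $s$. So the hypothesis of Proposition \ref{crit}(a) holds for $B=\{0\}$, and $m'\to0$. The sum in \eqref{light} is at most $m'$.
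\end{proof}

\section{Cluster formation in the critical dimension}\label{s5}

In this section (R1) and (R2) hold with $d=2k$. Thus $r(u)p_u(0)\asymp(1+u)^{-1}$, and $S(t)\asymp\log t$ for $t\ge2$. We shall use the bound
\begin{equation}\label{rdiff}
\int_s^\infty\big[r(u)-r(u-s)+r_s(u)\big]\,p_u(0)\,du\le C,\qquad s\ge0 .
\end{equation}
It holds because the bracket is at most $C(1+s)(1+u)^{k-2}$.

\subsection{The effect of a range of scales}

\begin{lemma}\label{step}
Let $0\le s_0\le s_1$ and $0<\lambda\le1$. Put $\Delta=S(s_1)-S(s_0)$ and
\[
w(x)=1-\E_x\exp\big(-\lambda\la X_{s_1-s_0},p_{s_0}\ra\big).
\]
Then
\[
\big\|w-(\lambda-\tfrac12\lambda^2\Delta)\,p_{s_1}\big\|_1\le C(\lambda^2+\lambda^3\Delta^2).
\]
\end{lemma}

\begin{proof}
Let $W=\la X_{s_1-s_0},p_{s_0}\ra$. Then $\E_xW=p_{s_1}(x)$. By Lemma \ref{mom}(c), $\sum_x\E_xW^3\le C(1+\Delta)^2$. Since $|1-e^{-z}-z+z^2/2|\le z^3/6$ for $z\ge0$, it remains to show that
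\[
\sum_x|\E_xW^2-\Delta\,p_{s_1}(x)|\le C .
\]

By Lemma \ref{mom}(b), up to a term of norm at most $1$,
\[
\E_xW^2=\int_{s_0}^{s_1}r(u-s_0)\,P_{s_1-u}(p_u^2)(x)\,du .
\]
We claim that
\[
\|P_{s_1-u}(p_u^2)-p_{2u}(0)\,p_{s_1}\|_1\le Cp_u(0)\Big(1\wedge\sqrt{(1+u)/s_1}\Big).
\]
The left side is always at most $2p_u(0)$, which suffices for $u>s_1/2$. For $u\le s_1/2$, note that $p_u^2\le p_u(0)p_u$ and $\|p_u^2\|_1=p_{2u}(0)$. Then (R2) allows us to replace both $P_{s_1-u}(p_u^2)$ and $p_{2u}(0)p_{s_1}$ by $p_{2u}(0)p_{s_1-u}$, with the claimed error.

The integral of this error against $r(u)\,du$ over $[0,s_1]$ is bounded. By \eqref{rdiff}, $\int_{s_0}^{s_1}r(u-s_0)p_{2u}(0)\,du=\Delta+O(1)$.
\end{proof}

Fix $t$, and take the Poisson start of density $\vartheta$. For $0\le s\le t$ put
\[
M_s=\la X_{t-s},p_s\ra,\qquad \mathcal G_s=\sigma(\Psi_u:u\le t-s).
\]

\begin{lemma}\label{markov}
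In the setting of Lemma \ref{step}, suppose also that $s_1\le t$ and $\lambda\Delta\le2$. Then
\[
\E\Big|\E\big[e^{-\lambda M_{s_0}}\mid\mathcal G_{s_1}\big]-e^{-(\lambda-\lambda^2\Delta/2)M_{s_1}}\Big|\le C\vartheta(\lambda^2+\lambda^3\Delta^2).
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal G_{s_1}$. For an individual $i$ alive at time $t-s_1$, let $W_i$ be the contribution of its descendants to $M_{s_0}$. Put $Y_i=1-e^{-\lambda W_i}$. Its conditional mean is $w(x_i)\le\lambda p_{s_1}(x_i)$. For a family $F$,
\[
\Big|\E\prod_{i\in F}(1-Y_i)-e^{-\la F,w\ra}\Big|\le\frac12\sum_{i\ne i'\in F}\E Y_iY_{i'}+\frac12\la F,w\ra^2 .
\]
Write $j(i,i')$ for the relation between $i$ and $i'$. By Lemma \ref{mom}(a), the right side is at most
\[
\lambda^2\Big(\la F,p_{s_1}^2\ra+\sum_{i\ne i'\in F}c_{j(i,i')}(s_1)\,p_{s_1}(x_i)p_{s_1}(x_{i'})\Big).
\]
Sum this over the families and take expectations. By Lemma \ref{mom}(b) and \eqref{rdiff}, the result is at most
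\[
\vartheta\lambda^2\Big(1+\int_{s_1}^tr_{s_1}(u)\,p_{2u}(0)\,du\Big)\le C\vartheta\lambda^2 .
\]
Families are independent. So $\E[e^{-\lambda M_{s_0}}\mid\mathcal G_{s_1}]$ is within $C\vartheta\lambda^2$ of $\exp(-\la X_{t-s_1},w\ra)$ in $L^1$. Now use Lemma \ref{step} and $\E X_{t-s_1}(x)=\vartheta$.
\end{proof}

\subsection{The diffusion limit}

\begin{proof}[Proof of Theorem \ref{clus}(a)]
Write $S=S(t)$ and take $\vartheta=\theta S$. Let $s\le s'\le t$ depend on $t$, with $(S(s')-S(s))/S\to\beta$. Fix $\mu>0$ and a large integer $n$. Divide $[s,s']$ into $n$ intervals with equal increments of $S(\cdot)$. Apply Lemma \ref{markov} successively on these intervals, starting with $\lambda=\mu/S$. The total error is at most
\[
C\theta\big(n\mu^2/S+\mu^3/n\big).
\]
The successive values of $\lambda S$ form an Euler scheme for the equation $y'=-y^2/2$. Letting first $t\to\infty$ and then $n\to\infty$, we obtain
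\begin{equation}\label{feller}
\E\Big|\E\big[e^{-\mu M_s/S}\mid\mathcal G_{s'}\big]-\exp\Big(-\frac{\mu}{1+\mu\beta/2}\,\frac{M_{s'}}S\Big)\Big|\longrightarrow0 .
\end{equation}
The limiting expression is the Laplace transform of the transition law of $Z$ over time $\beta$. Also $M_t/S\to\theta$ in $L^2$, since $\operatorname{Var}M_t\le\vartheta$. Induction on the number of times gives
\[
(M_{s_i}/S)_{i\le n}\Longrightarrow(Z_{\alpha_i})_{i\le n}.
\]

It remains to compare $M_s$ with $\la X_t,\varphi\ra$, for a probability vector $\varphi\le Kp_s$. Constants may now depend on $K$. We have $\|P_u\varphi\|_2^2\le Cp_{s+u}(0)$. The conditional mean of $\la X_t,\varphi\ra$ given $\mathcal G_s$ is $\la X_{t-s},P_s\varphi\ra$. Subtract the two variances given by \eqref{var}. By \eqref{rdiff}, the mean square of the difference of these two variables is at most
\[
C\vartheta\Big(1+\int_0^sr(u)\,p_{s+u}(0)\,du+\int_s^t\big(r(u)-r(u-s)\big)p_u(0)\,du\Big)\le C\vartheta .
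\]

Next let $g=P_s\varphi-p_s$, which has sum zero. By (R1) and (R2),
\[
\|P_ug\|_\infty\le C(1+s+u)^{-k},\qquad\|P_ug\|_1\le C\sqrt{(1+s)/(1+s+u)} .
\]
Hence \eqref{var} gives $\E\la X_{t-s},g\ra^2\le C\vartheta$. Altogether
\[
\E\big(\la X_t,\varphi\ra-M_s\big)^2\le C\theta S=o(S^2).
\]
\end{proof}

\subsection{The probability that a site is occupied}

Put
\[
v_t(x)=\Prob_x(X_t(0)>0),\qquad a_t=\sum_xv_t(x),\qquad\Lambda_t(f)=\sum_x\big(1-\E_xe^{-\la X_t,f\ra}\big).
\]
Then $v_t\le p_t$. On nonnegative functions, $\Lambda_t$ is increasing, concave, and $1$-Lipschitz for $\|\cdot\|_1$. For the Poisson start of density $\vartheta$,
\[
\E e^{-\la X_t,f\ra}=e^{-\vartheta\Lambda_t(f)},\qquad\Prob(X_t(0)=0)=e^{-\vartheta a_t}.
\]
So \eqref{feller}, with $s'=t$, shows that if $u\le t$ and $S(u)/S(t)\to\varepsilon$, then
\begin{equation}\label{Lam}
S(t)\,\Lambda_{t-u}\big(\mu p_u/S(t)\big)\longrightarrow\frac{\mu}{1+\mu(1-\varepsilon)/2}.
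\end{equation}

\begin{proposition}\label{hit}
$S(t)a_t\to2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Put $K(t)=S(t)a_t$. Taking $u=0$ in \eqref{Lam} and letting $\mu\to\infty$ gives $\liminf K(t)\ge2$.

For the upper bound fix $\varepsilon\in(0,1/2]$. For large $t$ define $u$ by $S(u)=\varepsilon S(t)$, and put $s=\sqrt u$. Since $S(t)\asymp\log t$, there is $\delta=\delta(\varepsilon)>0$ with $s\ge t^\delta$ and $S(s)\ge\delta S(t)$.

A family $F$ present at time $t$ has a descendant at $0$ at time $t+s$ with probability at most $\la F,v_s\ra\wedge\frac2{2+s}$. By the independence of families,
\[
\Prob(X_{t+s}(0)=0\mid\Psi_t)\ge\exp\big(-(1+2/s)\la X_t,v_s\ra\big).
\]
Hence $a_{t+s}\le(1+2/s)\Lambda_t(v_s)$. Jensen's inequality gives $\Lambda_t(v_s)\le\Lambda_{t-u}(P_uv_s)$. By (R2) and $v_s\le p_s$,
\[
\|P_uv_s-a_sp_u\|_1\le Cs^{-1/2}.
\]
Moreover $a_s\le K(s)/(\delta S(t))$. By concavity, with $\mu=10/\delta$,
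\[
\Lambda_{t-u}(a_sp_u)\le\max\{1,K(s)/10\}\;\Lambda_{t-u}\big(\mu p_u/S(t)\big).
\]
Combine these bounds with \eqref{Lam} and $S(t+s)\sim S(t)$. For large $t$,
\[
K(t+s)\le\max\Big\{\frac2{1-\varepsilon}+o(1),\ \frac{K(s)}2\Big\}.
\]
As $t$ varies, $t+s$ covers a half-line, while $s\le\sqrt t$ and $s\to\infty$. The function $K$ is locally bounded, because $a_t\le1$. It follows first that $K$ is bounded, and then that $\limsup K\le2/(1-\varepsilon)$. Let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clus}(b)]
We have $\Prob(X_t(0)>0)=1-e^{-\theta a_t}\sim2\theta/S(t)$. By \eqref{Lam} with $u=0$,
\[
\E\big[1-e^{-\mu X_t(0)/S(t)}\mid X_t(0)>0\big]=\frac{1-e^{-\theta\Lambda_t(\mu p_0/S(t))}}{1-e^{-\theta a_t}}\longrightarrow\frac{\mu/2}{1+\mu/2}.
\]
This identifies the limit law of $X_t(0)/S(t)$ as exponential with mean $1/2$.
\end{proof}

\section{Absence of equilibria}\label{s6}

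In this section (R1)--(R3) hold with $d\le2k$. We keep the notation $v_t$ and $a_t$.

\subsection{A pointwise bound on hitting probabilities}

\begin{lemma}\label{point}
For $T=2^n$, $n\ge0$, we have $v_T\le Cp_{2T}/S(T)$.
\end{lemma}

\begin{proof}
A union bound over the individuals alive at an intermediate time gives $v_{t+s}\le P_tv_s$. We first show that
\begin{equation}\label{sup}
\|v_t\|_\infty\le Cp_t(0)/S(t),\qquad t\ge1 .
\end{equation}
If $d<2k$, the right side is of order $t^{-k}$. The bound then follows from Proposition \ref{sand}(a) with $f\uparrow\infty$, since one individual has effective mass at most $t^{-k}$. If $d=2k$, use $\|v_t\|_\infty\le p_{t/2}(0)a_{t/2}$ and Proposition \ref{hit}.

Let $b_t=\sup_xv_t(x)/p_{2t}(x)$. This is finite, because $p_{2t}\ge p_t(0)p_t\ge p_t(0)v_t$. For large $t$, (R3) and \eqref{sup} give
\[
v_t\le\max\{C/S(t),\,\rho b_t\}\;p_{3t}.
\]
Apply $P_t$ to both sides. This yields
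\[
b_{2t}\le\max\{C/S(t),\,\rho b_t\}.
\]
Now $\rho\limsup S(2t)/S(t)<1$. For $d<2k$ this follows from \eqref{doub}. For $d=2k$ it holds because $S(2t)/S(t)\to1$. Hence $S(2^n)b_{2^n}$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{none}}

Let $\lambda=1/S(4T)$. By \eqref{doub}, $\lambda\asymp1/S(T)$. Condition at time $t-T$ and use Lemma \ref{point}:
\[
\Prob(X_t(0)>0)\le\E\big[1\wedge\la X_{t-T},v_T\ra\big]\le C\big(1-\E e^{-\lambda\la X_{t-T},p_{2T}\ra}\big).
\]
Apply Proposition \ref{key}, with $2T$ in place of $T$, to the system started at time $t-3T$. It bounds the right side by $C(1-\E e^{-\lambda X_{t+T}(0)})$. This proves \eqref{extexp}.

If $X_t(0)$ is tight, let $t\to\infty$ and then $T\to\infty$. Since $S(T)\to\infty$, we get $\Prob(X_t(0)>0)\to0$. The same argument applies at every site. In an equilibrium the law of $X_t(x)$ does not depend on $t$, so every site is empty almost surely.\ \rule{0.5em}{0.5em}

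\section{Appendix}

\subsection{Simple random walk}

Property (R1) follows from the local central limit theorem. Property (R2) follows from the standard bounds
\[
\|p_t(\cdot-y)-p_t\|_1\le C|y|/\sqrt t,\qquad\sum_y|y|\,p_s(y)\le C\sqrt s .
\]

For (R3), write $p_t(x)=\prod_{m=1}^d\pi_{t/d}(x_m)$. Here $\pi_t(n)=e^{-t}I_{|n|}(t)$, and $I_n$ is the modified Bessel function. The ratio $I_{n+1}(t)/I_n(t)$ increases with $t$ (see \cite{A}). Hence $\pi_{2t}(n)/\pi_{3t}(n)$ decreases with $|n|$. At $n=\lceil R\sqrt t\,\rceil$ it tends to $\sqrt{3/2}\,e^{-R^2/12}$ as $t\to\infty$, for each $R\ge0$.

So, given any $\rho>0$, we can choose $R$ such that for large $t$ we have $p_{2t}(x)\le\rho\,p_{3t}(x)$ whenever $\max_m|x_m|\ge R\sqrt t$. For the other $x$, the local central limit theorem gives $p_{3t}(x)\ge c\,p_t(0)$.

\subsection{The hierarchical walk}

In walk (B) the jump rate to a site $x\ne0$ is proportional to $N^{-|x|(1+1/k)}$. Equivalently, for each $\ell\ge1$, at a rate proportional to $N^{-\ell/k}$ the walk jumps to a uniform site of the ball of radius $\ell$ around it.

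Let $L_t$ be the largest radius used up to time $t$, with $L_t=0$ if there was no jump. Then $\Prob(L_t\le\ell)=e^{-tQ_\ell}$, where $Q_\ell=bN^{-\ell/k}$ for some $b>0$. Balls around $0$ are subgroups. So, given $L_t$, the position is uniform on the ball of radius $L_t$, and
\[
p_t(x)=\sum_{\ell\ge|x|}N^{-\ell}\,\Prob(L_t=\ell).
\]
This gives (R1) with $d=2k$.

We have $\|p_t(\cdot-y)-p_t\|_1\le2\Prob(L_t<|y|)$. Let $L'$ be an independent copy of $L$. The sum in (R2) is then at most $2\Prob(L_t<L'_s)$. This is at most $2s/(s+t)$, because the jump times in an interval of length $s+t$ are uniformly distributed.

For (R3), note that for $\ell\ge1$,
\[
\Prob(L_t=\ell)=\int_{Q_\ell}^{Q_{\ell-1}}te^{-tz}\,dz .
\]
If $x\ne0$ and $tQ_{|x|-1}\le1/4$, termwise comparison gives $p_{2t}(x)\le\frac23e^{1/4}p_{3t}(x)$, and $\frac23e^{1/4}<1$. Otherwise $|x|\le\ell^*$, where $\ell^*$ is the largest $\ell$ with $tQ_{\ell-1}>1/4$. In that case
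\[
p_{3t}(x)\ge N^{-\ell^*}\,\Prob(L_{3t}=\ell^*)\ge c\,t^{-k}.
\]

\end{document}
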